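\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\diag}{\operatorname{diag}}

\title[A short proof of the Sonine formula of type B]{A short proof of the positive Sonine formula for Bessel functions of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_k^B$ be the Bessel function of the root system $B_n$ with multiplicity $k=(k_1,k_2)$, where $k_1\ge 0$ and $k_2>0$. R\"osler and Voit proved that for $h\in k_2\cdot\mathbb Z_+$, the function $J^B_{(k_1+h,k_2)}$ is an average of $J_k^B$ with respect to a probability measure. We give a short and constructive proof of this theorem. For $h=k_2$, the measure comes from the spectrum of a random rank-one perturbation of a diagonal matrix. The associated averaging operator is triangular and symmetric with respect to the Jack polynomials, and hence diagonal. To see this, one needs only the defining properties of the Jack polynomials, the beta integral and the multinomial series. In a supplementary section, we extend the construction to all real $h>k_2(n-1)$ and thereby prove a conjecture of R\"osler and Voit.
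\end{abstract}

\maketitle

\section{Introduction}

Let $R\subset\mathbb R^n$ be a reduced root system with reflection group $W$, and let $k\ge0$ be a multiplicity function on $R$. Dunkl theory attaches to these data an intertwining operator $V_k$, the Dunkl kernel $E_k$, and the Bessel function
$$J_k(x,z)=\frac1{|W|}\sum_{\sigma\in W}E_k(\sigma x,z);$$
see \cite{DX}. The operator $V_k$ is positive by \cite{R1}. Given a second multiplicity $k'\ge k$, one may ask whether $V_{k'}\circ V_k^{-1}$ is positive too. On $W$-invariant functions, this amounts to the existence of probability measures $m_x$ with
\begin{equation}\label{sonine}
J_{k'}(x,z)=\int J_k(\xi,z)\,dm_x(\xi)\qquad(z\in\mathbb C^n),
\end{equation}
see \cite{RV2, RV3}. In rank one, \eqref{sonine} is Sonine's classical integral, and $\xi^2/x^2$ has a beta distribution under $m_x$.

We are concerned with the root system
$$B_n=\{\pm\varepsilon_i:1\le i\le n\}\cup\{\pm\varepsilon_i\pm\varepsilon_j:1\le i<j\le n\}.$$
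Here $k=(k_1,k_2)$, with the value $k_1\ge0$ on the short roots and $k_2>0$ on the long roots, and we take $k'=(k_1+h,k_2)$. R\"osler and Voit showed in \cite{RV2} that for $n\ge 2$, formula \eqref{sonine} fails for certain $h>0$. The main theorem of their subsequent paper \cite[Theorem 4.1]{RV3} states that it holds for all $h\in k_2\cdot\mathbb Z_+$. Their proof starts from a connection formula of Baker and Forrester \cite{BF} for multivariate Laguerre polynomials. It then passes to Bessel functions by a limit theorem which uses shifted Jack polynomials and the nonnegativity of generalized binomial coefficients, and it obtains $m_x$ by a compactness argument.

A second route is provided by Kawamoto and Shibukawa \cite[Theorem 1.10]{KS1}. They prove that the Jack polynomials are eigenfunctions of a Markov kernel of Dixon--Anderson type, and they apply this to multivariate hypergeometric series. The theorem of R\"osler and Voit follows from their result by termwise integration. The proof in \cite{KS1} combines the explicit density of the kernel and F.~Carlson's uniqueness theorem for analytic functions with the integral representation of Jack polynomials due to Okounkov and Olshanski. The last ingredient carries the main difficulty. It is derived in \cite{OO} from the branching rule and the theory of shifted Jack polynomials, and by Kuznetsov, Mangazeev and Sklyanin \cite{KMS} from their theory of the $Q$-operator.

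In Section \ref{discrete} we prove the theorem of R\"osler and Voit, including uniqueness and the bound on the support, without any of these tools. The kernel and its eigenvalue equation are those of \cite{KS1}; our contribution is the direct proof. We apply the averaging operator to the Cauchy kernel of the Jack polynomials and obtain a sum over integer matrices which is visibly invariant under transposition. As the operator is also triangular, it must be diagonal. No eigenvalue density, differential operator, analytic continuation or limit transition occurs. The sources of the individual ideas are named in Remark \ref{credit}.

Section \ref{large} is a supplement which is not needed for this proof. There we show that $n$ rank-one steps of the same kind yield \eqref{sonine} for every real $h>k_2(n-1)$. This was proved in \cite[Theorem 3.2]{RV3} for $k_2\in\{1/2,1,2\}$ and conjectured in \cite[Remark 4.4]{RV3} for all $k_2>0$.

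\section{Basic facts on Jack polynomials and Bessel functions}

Throughout, we write $\theta:=k_2>0$. Let $\Lambda_n^+$ be the set of partitions with at most $n$ parts. Partitions and monomials of the same degree are ordered lexicographically. The monic Jack polynomials $P_\lambda$, $\lambda\in\Lambda_n^+$, of index $1/\theta$ form a basis of the symmetric polynomials in $n$ variables, and $P_\lambda$ is homogeneous of degree $|\lambda|$. We shall use their two defining properties, see \cite[Theorem 1.1 and Proposition 2.1]{St} or \cite[Sect.~VI.10]{M}. The first is triangularity,
\begin{equation}\label{monic}
P_\lambda(x)=x^\lambda+\text{ lower monomials}.
\end{equation}
The second is orthogonality, in the form of the Cauchy identity
\begin{equation}\label{cauchy}
\Pi(x,z):=\prod_{i,j}(1-x_iz_j)^{-\theta}=\sum_{\lambda\in\Lambda_n^+}\gamma_\lambda\,P_\lambda(x)P_\lambda(z).
\end{equation}
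This is an identity of formal power series, with constants $\gamma_\lambda>0$ whose values play no role.

The Bessel function $J_k^B$ of type $B_n$ is entire on $\mathbb C^n\times\mathbb C^n$. By \cite[Proposition 4.5]{R2}, it has the expansion
\begin{equation}\label{series}
J_k^B(x,z)=\sum_{\lambda\in\Lambda_n^+}\frac{1}{[\mu]_\lambda}\cdot\frac{C_\lambda(x^2)\,C_\lambda(z^2)}{4^{|\lambda|}\,|\lambda|!\;C_\lambda(1,\ldots,1)},\qquad \mu=k_1+k_2(n-1)+\frac12 .
\end{equation}
Here
$$[\mu]_\lambda=\prod_{i=1}^n\bigl(\mu-(i-1)\theta\bigr)_{\lambda_i},$$
and the $C_\lambda$ are the multiples of the $P_\lambda$ with $\sum_{|\lambda|=l}C_\lambda(x)=(x_1+\cdots+x_n)^l$. Squares and square roots of vectors are understood componentwise. When summed by degree, \eqref{series} is the homogeneous expansion of an entire function and thus converges locally uniformly. Notice that $k_1$ enters only through $[\mu]_\lambda$, and that $\mu>(n-1)\theta$.

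We write $C_n^B=\{x\in\mathbb R^n:x_1\ge\cdots\ge x_n\ge0\}$ for the Weyl chamber and put $[0,x]=[0,x_1]\times\cdots\times[0,x_n]$. Finally, for $p,q>0$ let $\beta_{p,q}$ be the probability measure on $[0,1]$ with density proportional to $t^{p-1}(1-t)^{q-1}$. Euler's beta integral gives
\begin{equation}\label{beta}
\int_0^1t^l(1-t)^m\,d\beta_{p,q}(t)=\frac{(p)_l\,(q)_m}{(p+q)_{l+m}}\qquad(l,m\in\mathbb Z_+).
\end{equation}

\section{An explicit Sonine formula for discrete parameters}\label{discrete}

In this section we prove the following result, which is \cite[Theorem 4.1]{RV3}.

\begin{theorem}\label{main}
Suppose that $k_1\ge0$, $k_2>0$ and $h\in k_2\cdot\mathbb Z_+$. For every $x\in C_n^B$ there is exactly one probability measure $m_x$ on $C_n^B$ with
\begin{equation}\label{main-formula}
J^B_{(k_1+h,k_2)}(x,z)=\int_{C_n^B}J^B_{(k_1,k_2)}(\xi,z)\,dm_x(\xi)\qquad\text{for all }z\in\mathbb C^n.
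\end{equation}
This measure is supported in $[0,x]$.
\end{theorem}

We begin with the construction. Fix $\mu>(n-1)\theta$ and put $\mu_i:=\mu-(i-1)\theta$. Take independent random variables $b_1,\ldots,b_n$, where $b_i$ has distribution $\beta_{\mu_i,\theta}$, and define
\begin{equation}\label{stick}
w_i:=b_1\cdots b_{i-1}(1-b_i)\ge0,\qquad\text{so that}\qquad 1-w_1-\cdots-w_i=b_1\cdots b_i .
\end{equation}
This is the usual stick-breaking construction of Dirichlet weights. By \eqref{beta} and the relation $\mu_{i+1}+\theta=\mu_i$, their moments telescope:
\begin{equation}\label{moments}
\E\bigl(w_1^{l_1}\cdots w_n^{l_n}\bigr)=\prod_{i=1}^n\frac{(\mu_i)_{l_{i+1}+\cdots+l_n}\,(\theta)_{l_i}}{(\mu_i+\theta)_{l_i+\cdots+l_n}}=\frac{(\theta)_{l_1}\cdots(\theta)_{l_n}}{(\mu+\theta)_{l_1+\cdots+l_n}}.
\end{equation}

For $x\in[0,\infty[^n$ let $Y(x)$ be the decreasingly ordered spectrum of the real symmetric matrix
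$$A=\diag(x)-vv^T,\qquad v=(\sqrt{w_1x_1},\ldots,\sqrt{w_nx_n}\,)^T.$$
It depends continuously on $x$ and $w$. As $\sum_iw_i\le1$, the Cauchy--Schwarz inequality shows that $0\le A\le\diag(x)$. Hence, by the min-max principle,
\begin{equation}\label{support}
Y(x)\in C_n^B\cap[0,x]\qquad\text{for }x\in C_n^B.
\end{equation}
Moreover, the rule $\det(G+tvv^T)=\det G\cdot(1+t\,v^TG^{-1}v)$ with $G=I-t\diag(x)$ gives
\begin{equation}\label{det}
\prod_{i=1}^n\bigl(1-tY_i(x)\bigr)=\prod_{i=1}^n(1-tx_i)\cdot\Bigl(1+\sum_{i=1}^nw_i\,\frac{tx_i}{1-tx_i}\Bigr).
\end{equation}
In terms of the elementary symmetric polynomials $e_1,\ldots,e_n$, this reads
\begin{equation}\label{elementary}
e_r(Y(x))=\sum_{i_1<\cdots<i_r}(1-w_{i_1}-\cdots-w_{i_r})\,x_{i_1}\cdots x_{i_r}.
\end{equation}
So for each symmetric polynomial $f$, the function $f(Y(x))$ is a polynomial in $x$ and $w$ which is invariant under simultaneous permutations of $x$ and $w$. As the moments \eqref{moments} are symmetric in $l_1,\ldots,l_n$, the formula
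$$Sf(x):=\E f(Y(x))$$
defines a linear operator $S$ on the symmetric polynomials. By \eqref{elementary}, it preserves the degree of homogeneity. The next two lemmas say that $S$ is triangular and symmetric.

\begin{lemma}\label{triangular}
Write $SP_\lambda=\sum_{|\nu|=|\lambda|}s_{\lambda\nu}P_\nu$. Then $s_{\lambda\nu}=0$ for $\nu>\lambda$, and $s_{\lambda\lambda}=[\mu]_\lambda/[\mu+\theta]_\lambda$.
\end{lemma}

\begin{proof}
The product $g_\lambda=e_1^{\lambda_1-\lambda_2}e_2^{\lambda_2-\lambda_3}\cdots e_n^{\lambda_n}$ has leading term $x^\lambda$. Thus by \eqref{monic}, $P_\lambda-g_\lambda$ is a linear combination of the $g_\nu$ with $\nu<\lambda$. By \eqref{elementary} and \eqref{stick},
$$e_r(Y(x))=b_1\cdots b_r\cdot x_1\cdots x_r+\text{ lower monomials in }x.$$
It follows that $g_\lambda(Y(x))$, and then also $P_\lambda(Y(x))$, equals $b_1^{\lambda_1}\cdots b_n^{\lambda_n}\,x^\lambda$ plus lower monomials in $x$. Now take expectations. By \eqref{beta},
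$$\E\bigl(b_1^{\lambda_1}\cdots b_n^{\lambda_n}\bigr)=\prod_{i=1}^n\frac{(\mu_i)_{\lambda_i}}{(\mu_i+\theta)_{\lambda_i}}=\frac{[\mu]_\lambda}{[\mu+\theta]_\lambda},$$
and the claim follows from \eqref{monic}.
\end{proof}

Expectations of formal power series in $z$ will always be taken coefficientwise.

\begin{lemma}\label{symmetric}
The formal power series $\E\,\Pi(Y(x),z)$ is invariant under the exchange of $x$ and $z$.
\end{lemma}

\begin{proof}
Put $u_{ij}=x_iz_j/(1-x_iz_j)$. We use \eqref{det} with $t=z_j$ and expand the $j$-th factor by the multinomial series:
\begin{align*}
\Pi(Y(x),z)&=\Pi(x,z)\prod_{j=1}^n\Bigl(1+\sum_{i=1}^nw_iu_{ij}\Bigr)^{-\theta}\\
&=\Pi(x,z)\sum_{a}\,\prod_j(\theta)_{a_{\bullet j}}\prod_iw_i^{a_{i\bullet}}\prod_{i,j}\frac{(-u_{ij})^{a_{ij}}}{a_{ij}!}.
\end{align*}
Here $a=(a_{ij})$ runs through the $n\times n$ matrices over $\mathbb Z_+$, with row sums $a_{i\bullet}$, column sums $a_{\bullet j}$ and total sum $|a|$. Only finitely many $a$ contribute to a given monomial in $z$. By \eqref{moments},
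\begin{equation}\label{key}
\E\,\Pi(Y(x),z)=\Pi(x,z)\sum_a\frac{\prod_i(\theta)_{a_{i\bullet}}\prod_j(\theta)_{a_{\bullet j}}}{(\mu+\theta)_{|a|}}\prod_{i,j}\frac{(-u_{ij})^{a_{ij}}}{a_{ij}!}.
\end{equation}
Exchanging $x$ and $z$ fixes $\Pi(x,z)$ and turns $u_{ij}$ into $u_{ji}$. This is undone by transposing $a$.
\end{proof}

Together, the lemmas give the eigenvalue equation of \cite[Theorem 1.10]{KS1}.

\begin{proposition}\label{eigen}
For all $\lambda\in\Lambda_n^+$ and $x\in[0,\infty[^n$,
$$\E\,P_\lambda(Y(x))=\frac{[\mu]_\lambda}{[\mu+\theta]_\lambda}\,P_\lambda(x).$$
\end{proposition}

\begin{proof}
By \eqref{cauchy}, $\E\,\Pi(Y(x),z)=\sum_{\lambda,\nu}\gamma_\lambda s_{\lambda\nu}P_\nu(x)P_\lambda(z)$. The matrix $(\gamma_\lambda s_{\lambda\nu})$ is therefore symmetric by Lemma \ref{symmetric}. It is triangular by Lemma \ref{triangular}, and hence diagonal. So $SP_\lambda=s_{\lambda\lambda}P_\lambda$.
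\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\mu$ as in \eqref{series}. Replacing $k_1$ by $k_1+k_2$ changes $\mu$ into $\mu+\theta$. As $Y(x^2)$ is bounded, we may integrate \eqref{series} degree by degree, and Proposition \ref{eigen} yields
\begin{equation}\label{one-step}
J^B_{(k_1+k_2,k_2)}(x,z)=\E\,J^B_{(k_1,k_2)}\bigl(\sqrt{Y(x^2)},z\bigr)\qquad(x\in C_n^B,\ z\in\mathbb C^n).
\end{equation}

Existence for $h=Nk_2$ now follows by induction on $N$, simultaneously for all $k_1\ge0$. For $N=0$ take $m_x=\delta_x$. For $N\ge1$, the induction hypothesis for the multiplicity $(k_1+k_2,k_2)$ provides a random vector $\eta$ in $C_n^B\cap[0,x]$ with
$$J^B_{(k_1+Nk_2,k_2)}(x,z)=\E\,J^B_{(k_1+k_2,k_2)}(\eta,z).$$
Take $\eta$ independent of $b_1,\ldots,b_n$, and let $m_x$ be the distribution of $\sqrt{Y(\eta^2)}$. Then \eqref{main-formula} holds by \eqref{one-step}, and $m_x$ is supported in $C_n^B\cap[0,x]$ by \eqref{support}.

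Uniqueness is obtained as in \cite{RV3}. Let $m_x$ satisfy \eqref{main-formula}, and let $m$ be the average of its images under the Weyl group. Then \eqref{main-formula} prescribes the Dunkl transform
$$\int_{\mathbb R^n}E_k(\xi,-iy)\,dm(\xi)=\int_{C_n^B}J_k^B(\xi,-iy)\,dm_x(\xi)\qquad(y\in\mathbb R^n).$$
This transform is injective on bounded Borel measures \cite[Theorem 2.6]{RV1}. Hence $m$ is determined, and so is its image $m_x$ under the orbit map $\mathbb R^n\to C_n^B$.
\end{proof}

\begin{remark}\label{credit}
For $n=1$ we have $Y(x)=b_1x$, and \eqref{one-step} is Sonine's integral. In general, \eqref{det} shows that the distribution of $Y(x)$ is the kernel of \cite[Definition 1.5]{KS1}, which goes back to Dixon \cite{Di} and Anderson \cite{A}. The use of \eqref{moments} and \eqref{elementary} together with the basis $g_\lambda$ appears in \cite[Sect.~4]{KMS} for the closely related $Q$-operator. That paper also works with a second, trigonometric integral representation of its operator, which is not needed here. Diagonalizing a triangular operator through its symmetric action on the Cauchy kernel is Macdonald's method \cite[Sects.~VI.2--VI.4]{M}. The symmetry in Lemma \ref{symmetric} is a power series form of the symmetry of B.\,C.~Carlson's double Dirichlet averages \cite{C}. It is also related to the integral transformation in \cite{Di}, whose elliptic version was used by Rains \cite{Ra} to study integral operators on special functions.
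\end{remark}

\section{Positive Sonine formulas for large parameters}\label{large}

A variant of the above construction proves the conjecture in \cite[Remark 4.4]{RV3}. We are not aware of an earlier proof.

\begin{theorem}\label{continuous}
The assertions of Theorem \ref{main} also hold for all $k_1\ge0$, $k_2>0$ and all real $h>k_2(n-1)$.
\end{theorem}

Thus positive Sonine formulas exist for all $h$ in the generalized Wallach set $\{0,k_2,\ldots,k_2(n-1)\}\,\cup\,]k_2(n-1),\infty[$. We shall add one variable at a time, in the spirit of the recursive model for $\beta$-Wishart ensembles in \cite{DEKV}.

We need three further standard facts, see \cite{St} or \cite[Ch.~VI]{M}. First, for $x'\in\mathbb R^{n-1}$, $P_\lambda(x',0)$ is the Jack polynomial $P_\lambda(x')$ in $n-1$ variables if $\lambda_n=0$, and it vanishes otherwise. Second, $P_\lambda(z)$ is an eigenfunction of
$$L=\sum_iz_i^2\partial_i^2+2\theta\sum_{i\ne j}\frac{z_i^2}{z_i-z_j}\,\partial_i$$
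with eigenvalue $\sum_i\lambda_i(\lambda_i-1+2\theta(n-i))$. Third, by the Pieri rule,
$$e_1P_\lambda=\sum_i\psi_{\lambda,i}\,P_{\lambda+\varepsilon_i}$$
with certain constants $\psi_{\lambda,i}$, the sum being over those $i$ for which $\lambda+\varepsilon_i\in\Lambda_n^+$.

All operators below act on symmetric formal power series in $z=(z_1,\ldots,z_n)$. For $p,q>(n-1)\theta$ and a fixed $c\in\mathbb R$, put
$$M_{p,q}P_\lambda:=\frac{[p]_\lambda}{[q]_\lambda}\,P_\lambda,\qquad D:=\prod_{j=1}^n(1-cz_j).$$
Powers of $D$ are regarded as multiplication operators. The following identity has the form of a star-triangle relation, cf.~\cite{MS}.

\begin{lemma}\label{star}
For $p,q,r>(n-1)\theta$,
$$D^{p-q}\,M_{p,r}\,D^{q-r}=M_{q,r}\,D^{p-r}\,M_{p,q}.$$
\end{lemma}

\begin{proof}
Let $N_p=p\,e_1+\sum_jz_j^2\partial_j$. The product rule gives $Le_1-e_1L=2N_{(n-1)\theta}$, and therefore
$$N_pP_\lambda=\sum_i\bigl(p+\lambda_i-(i-1)\theta\bigr)\psi_{\lambda,i}\,P_{\lambda+\varepsilon_i}=\sum_i\frac{[p]_{\lambda+\varepsilon_i}}{[p]_\lambda}\,\psi_{\lambda,i}\,P_{\lambda+\varepsilon_i}.$$
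Hence $M_{p,q}N_q=N_pM_{p,q}$. As $c$ varies, the operators
$$U_pf(z):=D^{-p}f\Bigl(\frac{z_1}{1-cz_1},\ldots,\frac{z_n}{1-cz_n}\Bigr)$$
form a one-parameter group with generator $N_p$. So $U_p=\exp(cN_p)$, where the series is finite in each degree. We conclude that
\begin{equation}\label{moebius}
M_{p,q}U_q=U_pM_{p,q}.
\end{equation}
By the definition of $U_p$, we also have $D^{p-q}=U_qU_p^{-1}$. Thus the two sides of the asserted identity are
$$U_qU_p^{-1}M_{p,r}U_rU_q^{-1}\qquad\text{and}\qquad M_{q,r}U_rU_p^{-1}M_{p,q}.$$
By \eqref{moebius}, both are equal to $U_qM_{p,r}U_q^{-1}$.
\end{proof}

Relation \eqref{moebius} itself is known. It is contained in the generating functions for the Laguerre polynomials in \cite[Sect.~4]{BF}; see \cite[Sect.~2.2]{KS2}.

Now let $\mu>(n-1)\theta$ and $h\ge\theta$. Define $\widetilde Y(x)$ in the same way as $Y(x)$, except that $b_1$ has distribution $\beta_{\mu,h}$ instead of $\beta_{\mu,\theta}$. Then \eqref{support} and \eqref{det} remain valid. For $x'\in\mathbb R^{n-1}$ we write $\Pi(x',z)=\Pi((x',0),z)$.

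\begin{lemma}\label{dual}
Let $q=\mu+h-\theta$ and $x=(c,x')\in[0,\infty[^n$. Then
$$\E\,\Pi(\widetilde Y(x),z)=D^{h-\theta}\,M_{q,\mu+h}\,D^{-h}\,\Pi(x',z).$$
\end{lemma}

\begin{proof}
Put $(h_1,\ldots,h_n)=(h,\theta,\ldots,\theta)$. As in \eqref{moments}, the moments of the modified weights are $\prod_i(h_i)_{l_i}/(\mu+h)_{l_1+\cdots+l_n}$. The computation leading to \eqref{key} therefore gives $\E\,\Pi(\widetilde Y(x),z)=\Pi(x,z)F$ with
$$F=\sum_a\frac{\prod_i(h_i)_{a_{i\bullet}}\prod_j(\theta)_{a_{\bullet j}}}{(\mu+h)_{|a|}}\prod_{i,j}\frac{(-u_{ij})^{a_{ij}}}{a_{ij}!}.$$
Next, consider $g(z):=D^{-h}\,\Pi(x',z)=\prod_{i,j}(1-x_iz_j)^{-h_i}$. Let $Y$ and $w$ be as in Section \ref{discrete}, with $q$ in place of $\mu$. Since $q+\theta=\mu+h$, Proposition \ref{eigen} and \eqref{det} with $t=x_i$ show that, degree by degree in $z$,
$$M_{q,\mu+h}\,g(z)=\E\,g(Y(z))=g(z)\cdot\E\prod_{i=1}^n\Bigl(1+\sum_{j=1}^nw_ju_{ij}\Bigr)^{-h_i}.$$
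By the multinomial series and \eqref{moments}, the last expectation is again $F$. As $D^{h-\theta}g(z)=\Pi(x,z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuous}]
We claim that for $\mu,h>(n-1)\theta$ and $x\in C_n^B$, there is a random vector $Z$ in $C_n^B\cap[0,x]$ with
\begin{equation}\label{claim}
\E\,P_\lambda(Z)=\frac{[\mu]_\lambda}{[\mu+h]_\lambda}\,P_\lambda(x)\qquad(\lambda\in\Lambda_n^+).
\end{equation}
We use induction on $n$. For $n=1$ take $Z=bx$, where $b$ has distribution $\beta_{\mu,h}$.

Let $n\ge2$, so that $h>\theta$. Write $x=(c,x')$ and $q=\mu+h-\theta$. As $h-\theta>(n-2)\theta$, the induction hypothesis applies to $\mu$, $h-\theta$ and $x'$. By \eqref{cauchy} and the first fact above, it provides a random vector $Z'$ in $C_{n-1}^B\cap[0,x']$ with
$$\E\,\Pi(Z',z)=M_{\mu,q}\,\Pi(x',z).$$
Take $Z'$ independent of the weights in $\widetilde Y$, and put $Z:=\widetilde Y(c,Z')$. The vector $(c,Z')$ lies in $C_n^B\cap[0,x]$, and by \eqref{support} so does $Z$. Lemma \ref{dual}, followed by Lemma \ref{star} with $p=\mu$ and $r=\mu+h$, gives
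\begin{align*}
\E\,\Pi(Z,z)&=D^{h-\theta}\,M_{q,\mu+h}\,D^{-h}\,M_{\mu,q}\,\Pi(x',z)\\
&=M_{\mu,\mu+h}\,D^{-\theta}\,\Pi(x',z)=M_{\mu,\mu+h}\,\Pi(x,z).
\end{align*}
Comparing the coefficients of $P_\lambda(z)$, we obtain \eqref{claim}.

Finally, apply \eqref{claim} with $x^2$ in place of $x$ and with $\mu$ as in \eqref{series}. Termwise integration of \eqref{series} shows that the distribution $m_x$ of $\sqrt Z$ satisfies \eqref{main-formula}, and it is supported in $C_n^B\cap[0,x]$. The proof of uniqueness in Section \ref{discrete} applies without change.
\end{proof}

\end{document}
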